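# Optimal Single-Loop Algorithms for Comonotone Inclusion up to the Sharp Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the inclusion $0\in F(z)+A(z)$, where $F$ is $L$-Lipschitz, $A$ is maximally monotone, and $F+A$ is $\rho$-comonotone with $\rho\le0$. It includes constrained comonotone min-max optimization. Let $\delta=1+\rho L$, and let $R$ be the initial distance to the solution set. First, we give a single-loop, single-call algorithm with an $O(1/T)$ last-iterate rate and point convergence for every $\rho>-1/L$. Earlier single-loop methods with this rate need $\rho>-1/(2L)$. Second, we give a single-loop algorithm whose residual after $T$ oracle calls is $O\big(LR/(1+\delta T)\big)$. This improves the best known bound by a factor of $1/\delta$ and a logarithm. Third, we prove that every deterministic algorithm has worst-case residual at least $LR/(1+\delta T)$. The deterministic oracle complexity is therefore $\Theta\big(LR/(\delta\epsilon)\big)$, and the threshold $-1/L$ cannot be reached.

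## 1 Introduction

Nonconvex-nonconcave min-max problems are intractable in general [DSZ21], so efficient algorithms need additional structure. A much-studied choice is negative comonotonicity [BMW21]. It is most naturally stated for the problem of finding a zero of $F+A$, where $F$ is the $L$-Lipschitz gradient field and $A$ encodes constraints or regularizers. A parameter $\rho\le0$ measures how far $F+A$ is from monotone.

Cai, Oikonomou and Zheng [COZ24] obtained the optimal $O(1/T)$ rate with single-loop methods for $\rho>-\frac1{2L}$. They also obtained point convergence, meaning convergence of the iterates, for $\rho\ge-\frac1{20L}$. Alacaoglu, Kim and Wright [AKW24] reached $\rho>-\frac1L$ with a double-loop method that loses a logarithmic factor. In [COZ24], the authors ask for a single-loop method without logarithms on this larger range, and for point convergence on a wider range than theirs. We consider these problems together with their converse.

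> **Question:** Can a **single-loop** method have an $O(1/T)$ rate and **point convergence** for every $\rho>-1/L$? How must the rate deteriorate as $\rho$ approaches $-1/L$, and can this threshold be crossed?

We answer the first part affirmatively and settle the second for deterministic algorithms.

### 1.1 Our Contributions

Let $\delta=1+\rho L$, and let $R$ be the distance from the initial point to the solution set. An oracle call is one evaluation of $F$ and one resolvent of $A$. The residual of $z$ is the distance from $0$ to $F(z)+A(z)$.

> **Contribution 1:** For every $\rho\in(-1/L,0]$, *anchored tracking* (AT) makes one oracle call per iteration, and its $T$-th iterate has residual at most $20LR/(\delta^2T)$. The iterates converge to the solution nearest the initial point (Theorems 3.1 and 3.5).

> **Contribution 2:** On the same range, *optimistic dual anchoring* (ODA) is a single-loop method that, given a budget of $T$ calls, returns a point with residual $O\big(LR/(1+\delta T)\big)$ (Theorem 4.1). Combining AT and ODA's basic step gives the optimal rate with point convergence and no preset budget, using an inner loop of fixed length (Theorem 4.4).

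> **Contribution 3:** No deterministic algorithm guarantees a residual below $LR/(1+\delta T)$ after $T$ calls, even for affine $F$ and $A=0$. For $\rho\le-1/L$, none has a dimension-free guarantee better than that of the initial point (Theorem 5.1 and Corollary 5.3).

The constants in the upper bounds are universal, but they are large and we have not optimized them. Table 1 compares our results with earlier ones.

**Table 1.** Results for composite comonotone inclusion.

| Algorithm | Residual after $T$ calls | Range of $\rho$ | Single loop | Point convergence |
|---|---|---|---|---|
| composite-EAG [COZ24] | $O(1/T)$ | $\ge-\frac1{20L}$ | yes | yes |
| composite-FEG [COZ24] | $O\big(\frac{LR}{(1+2\rho L)T}\big)$ | $>-\frac1{2L}$ | yes | for $\rho\ge0$ |
| Moving anchor [YZ24, TN25] | $O(1/T)$ and $o(1/T)$ | within $>-\frac1{2L}$ | yes | yes |
| Inexact Halpern [AKW24] | $\tilde O\big(\frac{LR}{\delta^2T}\big)$ | $>-\frac1L$ | no | – |
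| **AT** | $O\big(\frac{LR}{\delta^2T}\big)$ | $>-\frac1L$ | yes | yes |
| **ODA** | $O\big(\frac{LR}{1+\delta T}\big)$ | $>-\frac1L$ | yes | fixed budget |
| **AT with optimistic corrector** | $O\big(\frac{LR}{\delta T}\big)$ | $>-\frac1L$ | no | yes |
| **Lower bound** | $\frac{LR}{1+\delta T}$ | $>-\frac1L$ | | |

### 1.2 Related Work

**Accelerated Rates.** Halpern's iteration [Hal67] has an $O(1/T)$ rate for nonexpansive maps [Lie21]. It was applied to monotone inclusions in [Dia20], and single-loop versions were developed in [YR21, LK21, COZ24]. Our potential in Section 3 extends the ones used in these papers. Recent high-order methods for monotone problems combine anchoring with a prediction of the next proximal point [JY26, Z+26], and AT also uses a prediction.

ODA builds on optimistic gradient methods [Pop80, MT20], in particular the two-step-size variant of [Böh23]. Its anchoring mechanism comes from dual anchoring [YKSR24] and recursive regularization [All18, CL24].

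**The Range of $\rho$.** The closest result is [AKW24]. It applies Halpern's iteration to a relaxed resolvent, computed to increasing accuracy. We take from it the observation that $-\rho<\eta<1/L$ makes the resolvent with step $\eta$ both useful and computable. The condition $|\rho|L<1$ also appears in [NNT26], under the different assumption that $F$ is cocoercive and $A$ is comonotone.

**Point Convergence.** Yoon and Ryu [YR22] introduced the technique of merging with a Halpern trajectory, which [COZ24] and we also use. Moving-anchor methods give point convergence for negatively comonotone problems [YZ24, TN25], to our knowledge only for $\rho>-\frac1{2L}$.

**Lower Bounds.** An $\Omega(1/T)$ bound is known for monotone problems [Dia20, YR21]. Counterexamples for extragradient and optimistic gradient at $\rho\le-1/L$ appear in [GTHG23]. The value $1/L$ was conjectured to be the limit for first-order methods under the weaker Minty-type condition (see [AKW24, Section 1]). We use the standard resisting-oracle argument [Nem92, PR22] with a new matrix.

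## 2 Preliminaries

We work in Euclidean space $\mathbb R^n$. An operator $E$ has graph $\operatorname{Gra}E$, zero set $\operatorname{Zer}E$, and resolvent $J_E=(I+E)^{-1}$. It is *$\rho$-comonotone* if
$$\langle u-u',z-z'\rangle\ge\rho\|u-u'\|^2\qquad\text{for all }(z,u),(z',u')\in\operatorname{Gra}E.$$
For $\rho>0$ this is called $\rho$-cocoercivity. The resolvent of a maximally monotone operator is single-valued and defined everywhere [BC17].

### 2.1 Inclusion Problems with Negatively Comonotone Operators

The problem is to find a zero of $E=F+A$. The following assumption is in force in Sections 2–4.

**Assumption 2.1.** $F:\mathbb R^n\to\mathbb R^n$ is $L$-Lipschitz, $A$ is maximally monotone, $E$ is $\rho$-comonotone with $\rho\in(-1/L,0]$, and $\operatorname{Zer}E\neq\emptyset$.

For the problem $\min_x\max_y\varphi(x,y)+\psi_1(x)-\psi_2(y)$, with $\psi_1,\psi_2$ proper, closed and convex, one takes $F=(\nabla_x\varphi,-\nabla_y\varphi)$ and $A=(\partial\psi_1,\partial\psi_2)$.

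We fix the notation
$$\delta=1+\rho L,\qquad\theta=\frac\delta2,\qquad\eta=\frac{1-\theta}L\ge\frac1{2L},\qquad f=\eta F,\qquad J=J_{\eta A}.$$
Thus $f$ is $(1-\theta)$-Lipschitz and $1+\rho/\eta=\theta/(1-\theta)\ge\theta$.

**Lemma 2.2.** For $\lambda\in\{\eta,2\eta\}$, the resolvent $J_{\lambda E}$ is single-valued and defined everywhere. The map $g_\lambda=I-J_{\lambda E}$ is $(1+\rho/\lambda)$-cocoercive, and its zero set is $\operatorname{Zer}E$. Moreover, for $(z,u),(z',u')\in\operatorname{Gra}(\eta E)$, the differences $\Delta z=z-z'$ and $\Delta u=u-u'$ satisfy
$$\langle\Delta u,\Delta z+\Delta u\rangle\ge\theta\|\Delta u\|^2,\tag{1}$$
$$\|\Delta z+\Delta u\|^2\ge\theta\|\Delta u\|^2.\tag{2}$$

In particular, $\operatorname{Zer}E$ is closed and convex. We let $z^*$ be the projection of the initial point $z_0$ onto it, and put $R=\|z_0-z^*\|$.

### 2.2 Convergence Criteria

As in [COZ24], we use the tangent residual $r^{tan}(z)=\min_{c\in A(z)}\|F(z)+c\|$.

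Call $(\bar y,\bar z,\bar u)$ a *reference triple* if $\bar u\in\eta E(\bar z)$ and $\bar y=\bar z+\bar u$. One example is $(z^*,z^*,0)$. The next lemma turns closeness to a reference triple into a residual bound. Both lemmas are proved in Appendix A.

**Lemma 2.3.** Let $(\bar y,\bar z,\bar u)$ be a reference triple, and let $z^+=J[y-f(x)]$ for arbitrary $x,y$. Then
$$\|z^+-\bar z\|\le\|y-\bar y\|+(1-\theta)\|x-\bar z\|,$$
$$\eta\,r^{tan}(z^+)\le\|\bar u\|+\sqrt2\,\big(\|y-\bar y\|+\|x-\bar z\|\big).$$

## 3 Anchored Tracking for Comonotone Inclusion with Point Convergence

**Algorithm AT.** Set $y_1=z_0$, $v_0=0$ and $\alpha=\theta^2/(1-\theta)$. For $k\ge1$,
$$\begin{aligned}
x_k&=y_k-\tfrac{k-1}k\,v_{k-1},\\
z_k&=J_{\eta A}[y_k-\eta F(x_k)],\\
v_k&=y_k-z_k,\\
y_{k+1}&=\tfrac1{k+1}z_0+\tfrac k{k+1}(y_k-\alpha v_k).
\end{aligned}$$

We analyze a slightly more general scheme, which Section 4 reuses. Fix $\lambda\in\{\eta,2\eta\}$ and $\kappa\in(0,1)$, and put $\sigma=1+\rho/\lambda$. A map $S$ is a *$\kappa$-corrector* if
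$$\|S(y,x)-J_{\lambda E}(y)\|\le\kappa\|x-J_{\lambda E}(y)\|\qquad\text{for all }x,y.$$
The *general scheme* uses $z_k=S(y_k,x_k)$ in the second line, with any $\alpha\in(0,\sigma(1-\kappa)]$. By Lemma 2.3, AT is the case $\lambda=\eta$, $\kappa=1-\theta$, $\alpha=\sigma(1-\kappa)$.

### 3.1 Technical Novelty

The analysis of composite-FEG applies comonotonicity to computed points and needs $\eta>-2\rho$. We apply it to the exact resolvents $J_{\lambda E}(y_k)$, which the algorithm never computes. This needs only $\eta>-\rho$.

The computed points must then follow the exact ones. We choose $x_k$ so that, after rescaling by $k$, the tracking error is driven only by the increments of $k\,g_\lambda(y_k)$. Cocoercivity supplies a negative multiple of exactly these squared increments. Hence one contraction step per iteration suffices.

### 3.2 $O(1/T)$ Last-Iterate Convergence Rate

**Theorem 3.1 (Last-iterate rate of AT).** Under Assumption 2.1, for every $T\ge1$,
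$$r^{tan}(z_T)\le\frac{20LR}{\delta^2T}.$$

**Potential function.** For the general scheme and $k\ge1$, define
$$p_k=k(y_k-z_0),\qquad q_k=k\,g_\lambda(y_k),\qquad\zeta_k=kv_k-q_k=k\big(J_{\lambda E}(y_k)-z_k\big).$$
Set $p_0=q_0=\zeta_0=0$ and $b_k=q_{k+1}-q_k$. The update rule gives, for $k\ge0$,
$$p_{k+1}-p_k=-\alpha(q_k+\zeta_k),\qquad(k+1)\big(J_{\lambda E}(y_{k+1})-x_{k+1}\big)=\zeta_k-b_k.\tag{3}$$
Since $S$ is a $\kappa$-corrector, the second identity yields
$$\|\zeta_{k+1}\|\le\kappa\|\zeta_k-b_k\|.\tag{4}$$
The potential is $V_0=0$ and
$$V_k=\frac{\langle p_k,q_k\rangle-\sigma\|q_k\|^2}k+\frac\alpha2\|q_k\|^2+\frac\alpha{2\kappa}\|\zeta_k\|^2\qquad(k\ge1).$$
The next two lemmas are proved in Appendix B.

**Lemma 3.2 (Non-increasing potential).** For $k\ge0$, $V_{k+1}\le V_k-\frac\alpha2\|b_k\|^2$.

**Lemma 3.3 (Lower bound on $V_k$).** For $k\ge0$,
$$\frac2\alpha V_k\ge\Big\|q_k-\frac{z_0-z^*}\alpha\Big\|^2+\frac{\|\zeta_k\|^2}\kappa-\frac{R^2}{\alpha^2}.$$

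Summing Lemma 3.2 and applying Lemma 3.3 gives the following bounds.

**Corollary 3.4.** For all $k\ge0$, $\|q_k\|\le2R/\alpha$ and $\|\zeta_k\|\le R/\alpha$. Also $\sum_{k\ge0}\|b_k\|^2\le R^2/\alpha^2$.

**Proof of Theorem 3.1.** Use the reference triple $\bar y=y_T$, $\bar z=J_{\eta E}(y_T)$, $\bar u=q_T/T$. By (3) and Corollary 3.4,
$$T\|x_T-\bar z\|=\|\zeta_{T-1}-b_{T-1}\|\le2R/\alpha.$$
Lemma 2.3 gives $r^{tan}(z_T)\le(2+2\sqrt2)R/(\alpha\eta T)$. Finally, $\alpha\eta=\delta^2/(4L)$. ∎

### 3.3 Point Convergence of AT

Since $g_\lambda$ is $\sigma$-cocoercive and $\alpha\le2\sigma$, the map $G=I-\alpha g_\lambda$ is nonexpansive. Its fixed-point set is $\operatorname{Zer}E$. Define
$$w_1=z_0,\qquad w_{k+1}=\tfrac1{k+1}z_0+\tfrac k{k+1}G(w_k).$$
For any nonexpansive $G$ with a fixed point, this sequence converges to the projection of $z_0$ onto the fixed-point set ([Wit92]; [BC17, Theorem 30.1]). So $w_k\to z^*$.

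**Theorem 3.5 (Merging path and point convergence).** In the general scheme, and in particular in AT,
$$\|y_k-w_k\|\le\frac R{(1-\kappa)\sqrt k},$$
and $z_k\to z^*$.

**Proof.** Let $Z=(\sum_{i\le k}\|\zeta_i\|^2)^{1/2}$. By (4), Minkowski's inequality and Corollary 3.4, $Z\le\kappa(Z+R/\alpha)$. Hence $\alpha Z\le R/(1-\kappa)$.

Since $y_i-\alpha v_i=G(y_i)-\alpha\zeta_i/i$, nonexpansiveness gives
$$(i+1)\|y_{i+1}-w_{i+1}\|\le i\|y_i-w_i\|+\alpha\|\zeta_i\|.$$
Summing and using Cauchy–Schwarz gives $k\|y_k-w_k\|\le\alpha\sqrt k\,Z$, which is the stated bound. Finally, $\|y_k-z_k\|=\|q_k+\zeta_k\|/k\to0$. ∎

## 4 Optimistic Dual Anchoring: Optimal Dependence on $\rho$

AT loses one factor of $\delta$ in the cocoercivity of $g_\eta$ and another in the contraction. To pay only once, we use the following *optimistic step*, with $\gamma=\theta/8=\delta/16$:
$$\begin{aligned}
z_t&=J[y_{t-1}-f(z_{t-1})],\\
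u_t&=y_{t-1}-z_t+f(z_t)-f(z_{t-1}),\\
y_t&=y_{t-1}-\gamma(u_t+m_t).
\end{aligned}\tag{OS}$$
Here $m_t$ is a regularization term. We have $u_t\in\eta E(z_t)$, and each step needs one new oracle call.

**Algorithm ODA.** Given $N\ge1$, let $\mu_t=\big(1+\gamma(N-t)/8\big)^{-1}$ for $1\le t\le N+1$. Set $y_0=z_0$ and $m_1=0$. For $t=1,\dots,N$, perform (OS) and set
$$m_{t+1}=m_t+\mu_t(y_t-y_{t-1}).$$
Return $z_{\rm out}=J[y_N-f(y_N+m_{N+1})]$.

### 4.1 Convergence Rate of ODA

**Theorem 4.1.** Under Assumption 2.1, ODA uses $T=N+2$ oracle calls and satisfies
$$r^{tan}(z_{\rm out})\le\frac{84LR}{1+\delta(N-1)/128}\le\frac{10752\,LR}{1+\delta T}.$$

**Potential function.** Fix any reference triple $(\bar y,\bar z,\bar u)$ and write
$$Y_t=y_t-\bar y,\qquad U_t=u_t-\bar u,\qquad\xi_t=m_t+\bar u,$$
$$e_t=f(z_t)-f(z_{t-1}),\qquad s_t=e_t+\gamma(U_t+\xi_t).$$
For $t\ge1$, define
$$W_t=\|Y_t\|^2+\|s_t\|^2-2\gamma\|U_t\|^2.$$
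The negative term cancels the inner product $\langle U_t,e_t\rangle$. Bounding that inner product by Young's inequality instead would force $\gamma=O(\delta^2)$. Inequality (2) keeps $W_t$ nonnegative.

**Lemma 4.2.** Let the iterates follow (OS), with arbitrary $z_0$, $y_0$ and $(m_t)$. For $t\ge1$,
$$\tfrac12\|Y_t\|^2\le W_t\le2\|Y_{t-1}\|^2+2\|e_t\|^2+\tfrac1{32}\|\xi_t\|^2.\tag{5}$$
For $t\ge2$ and $\nu\in[0,1]$,
$$(1+\nu\gamma)W_t\le W_{t-1}-4\gamma^2\|U_t\|^2+\gamma\Big(2\nu\|Y_{t-1}\|^2-2\langle\xi_t,Y_{t-1}\rangle+\tfrac12\|\xi_t\|^2\Big).\tag{6}$$

For ODA we choose the reference triple after the run is complete. Let
$$\tau_1=\mu_1,\qquad\tau_t=\mu_t-\mu_{t-1}=\gamma\mu_t\mu_{t-1}/8\quad(2\le t\le N+1).$$
Then $\sum_{i\le N}\tau_i=\mu_N=1$, and by induction $m_t=\sum_{i\le t}\tau_i(y_{t-1}-y_{i-1})$. Put
$$a=\sum_{i\le N}\tau_iy_{i-1},\qquad\bar z=J_{2\eta E}(a),\qquad\bar u=\frac{a-\bar z}2,\qquad\bar y=\frac{a+\bar z}2.$$
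This is a reference triple, and $\bar u=a-\bar y=\sum_{i\le N}\tau_iY_{i-1}$. Therefore, for $1\le t\le N$,
$$\xi_t=\mu_tY_{t-1}+\omega_t,\qquad\text{where }\ \omega_t=\sum_{t<i\le N}\tau_iY_{i-1}.\tag{7}$$

**Lemma 4.3.** Let $\Psi_t=\frac{\tau_{t+1}}\gamma W_t-\|\omega_t\|^2$. Then $(1+\tau_t)\Psi_t\le\Psi_{t-1}$ for $2\le t\le N$.

Both lemmas are proved in Appendix C.

**Proof of Theorem 4.1.** Write $\mu=\mu_1\le1$. Since $\omega_N=0$ and $\tau_{N+1}\ge\gamma/8$, (5) gives $\Psi_N\ge\frac1{16}\|Y_N\|^2\ge0$. Backward induction with Lemma 4.3 gives $\Psi_N\le\Psi_1$.

We have $\xi_1=\bar u$, $\omega_1=\bar u-\mu Y_0$, and $\mu_2\le\frac87\mu$. Lemma 2.3, applied to $(z^*,z^*,0)$, gives $\|z_1-z^*\|\le2R$, so $\|e_1\|\le3R$. Using (5) to bound $W_1$, we obtain
$$\tfrac1{16}\|Y_N\|^2+\|\bar u-\mu Y_0\|^2\le\frac{\mu^2}7\Big(2\|Y_0\|^2+18R^2+\tfrac1{32}\|\bar u\|^2\Big).$$

By (1), $\langle\bar u,\bar y-z^*\rangle\ge0$. Hence
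$$2\mu\langle\bar u,Y_0\rangle\le2\mu R\|\bar u\|\le3\mu^2R^2+\tfrac13\|\bar u\|^2.$$
Expanding $\|\bar u-\mu Y_0\|^2$ and dropping the remaining nonnegative multiple of $\|Y_0\|^2$ yields
$$\tfrac1{16}\|Y_N\|^2+\tfrac12\|\bar u\|^2\le6\mu^2R^2.$$

Finally, $y_N+m_{N+1}=2y_N-a=\bar z+2Y_N$. By Lemma 2.3 and Cauchy–Schwarz,
$$\eta\,r^{tan}(z_{\rm out})\le\|\bar u\|+3\sqrt2\,\|Y_N\|\le\sqrt{290\cdot6}\;\mu R\le42\mu R.$$
The theorem follows from $\eta\ge1/(2L)$ and $1/\mu=1+\delta(N-1)/128\ge(1+\delta T)/128$. ∎

### 4.2 Optimal Rate with Point Convergence

Define $S(a,x)$ by the following subroutine, whose iterates are local to it. Run (OS) for $K=\lceil144/\delta\rceil+1$ steps, starting from $z_0=x$ and $y_0=(a+x)/2$, with $m_t=y_{t-1}-a$. Return $2y_K-a$.

**Theorem 4.4.** Under Assumption 2.1, run the general scheme of Section 3 with this $S$, $\lambda=2\eta$ and $\alpha=1/4$. Let
$$\hat z_k=J\big[\tfrac12(y_k+z_k)-f(z_k)\big].$$
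Each outer iteration uses at most $148/\delta$ oracle calls. Moreover, $r^{tan}(\hat z_k)\le26LR/k$ and $\hat z_k\to z^*$.

**Proof.** We first show that $S$ is a $\frac12$-corrector. Take $\bar z=J_{2\eta E}(a)$, $\bar y=(a+\bar z)/2$ and $\bar u=a-\bar y$, and let $\Delta=\|x-\bar z\|$. Then $\xi_t=Y_{t-1}$, so (6) with $\nu=3/4$ gives
$$(1+\tfrac34\gamma)W_t\le W_{t-1}.$$
We have $\|Y_0\|=\Delta/2$, and Lemma 2.3 gives $\|e_1\|\le\frac52\Delta$. So $W_1\le14\Delta^2$ by (5). Since $\ln(1+\frac34\gamma)\ge0.7\gamma$ and $K-1\ge9/\gamma$,
$$\|S(a,x)-\bar z\|^2=4\|Y_K\|^2\le8W_K\le112e^{-6.3}\Delta^2\le\Delta^2/4.$$

Now $\sigma=1+\rho/(2\eta)\ge\frac12$, so $\alpha\le\sigma(1-\kappa)$ and Section 3 applies. Use Lemma 2.3 with $\bar z=J_{2\eta E}(y_k)$, $\bar y=(y_k+\bar z)/2$ and $\bar u=q_k/(2k)$. By Corollary 3.4,
$$\eta\,r^{tan}(\hat z_k)\le\frac{\|q_k\|+3\sqrt2\,\|\zeta_k\|}{2k}\le\frac{13R}k,\qquad\|\hat z_k-z_k\|\le\frac{5\|\zeta_k\|}{2k}\to0.$$
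Theorem 3.5 gives $\hat z_k\to z^*$. Each outer iteration uses at most $K+2\le148/\delta$ calls. ∎

**Remark 4.5 (Weak Minty problems).** The proof of Lemma 4.2 uses comonotonicity only between an iterate and the reference point. Suppose only that some solution $z^*$ satisfies $\langle u,z-z^*\rangle\ge\rho\|u\|^2$ on $\operatorname{Gra}E$, with $\rho\in(-1/L,0]$. Run (OS) with $y_0=z_0$ and $m_t=0$. Summing (6) with $\nu=0$ gives
$$4\gamma^2\sum_{t\ge2}\|u_t\|^2\le W_1\le20\|z_0-z^*\|^2.$$
Hence $\min_{2\le t\le T+1}r^{tan}(z_t)\le72L\|z_0-z^*\|/(\delta\sqrt T)$. This gives a single-loop, logarithm-free version of the weak Minty result of [AKW24].

## 5 A Matching Lower Bound

Let $A(z)=\{0\}$, so that the resolvent carries no information. A deterministic algorithm knows $z_0$, $L$, $\rho$ and $R$. It makes $T$ adaptive evaluations of $F$ and returns an arbitrary point.

**Theorem 5.1.** Let $L,R>0$, $\rho\in(-1/L,0]$, $T\ge1$ and $n\ge2T+2$. For every deterministic algorithm there is an affine, $L$-Lipschitz, $\rho$-comonotone map $F:\mathbb R^n\to\mathbb R^n$ with $\operatorname{dist}(z_0,\operatorname{Zer}F)=R$ such that the output satisfies
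$$\|F(z_{\rm out})\|\ge\frac{LR}{1+\delta T}.$$

**The hard instance.** Let $N=T+1$ and $\beta=1-\delta/2$. Define two $N\times N$ matrices by
$$(Cv)_1=\sqrt\delta\,v_1,\qquad(Cv)_j=v_j-v_{j-1}\quad(j>1),$$
$$(Bv)_j=\delta v_j-\beta(v_{j+1}-v_j)\quad(j<N),\qquad(Bv)_N=\sqrt\delta\,v_N.$$
Both are invertible. The matrix $B$ is upper triangular, and $C$ is lower bidiagonal. The next lemma is proved in Appendix D.

**Lemma 5.2.** For all $v\in\mathbb R^N$, $\|Cv\|\le\|Bv\|$ and $\langle Cv,Bv\rangle\ge-(1-\delta)\|Cv\|^2$.

**Proof of Theorem 5.1.** Translate so that $z_0=0$. Let $\mathbf 1$ be the all-ones vector and $s=R/\|B\mathbf 1\|$. For a matrix $O\in\mathbb R^{n\times N}$ with orthonormal columns $o_1,\dots,o_N$, set
$$F(z)=L\,OC\big(B^{-1}O^\top z-s\mathbf 1\big).$$
By Lemma 5.2, $F$ is $L$-Lipschitz and comonotone with parameter $-(1-\delta)/L=\rho$. Its zeros are the solutions of $O^\top z=sB\mathbf 1$, so their distance from $0$ is $R$.

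We choose $O$ as the algorithm runs. Let $x_1,\dots,x_T$ be the queries and $x_N=z_{\rm out}$. When $x_j$ is revealed, choose a unit vector $o_j$ orthogonal to $x_1,\dots,x_j$ and to $o_1,\dots,o_{j-1}$. This is possible because $n\ge2N$.

With this rule, $O^\top x_j$ is supported on the first $j-1$ coordinates, whatever the later columns turn out to be. So is $B^{-1}O^\top x_j$. The vector $C\mathbf 1$ is supported on the first coordinate. Therefore $F(x_j)$ is determined by $o_1,\dots,o_j$, and all answers agree with the final $F$.

For the output, $v=B^{-1}O^\top z_{\rm out}$ has $v_N=0$. The vector $\ell=(\delta^{-1/2},1,\dots,1)$ satisfies $\langle\ell,Cw\rangle=w_N$ for every $w$. By Cauchy–Schwarz,
$$\|F(z_{\rm out})\|=L\|C(v-s\mathbf 1)\|\ge\frac{Ls}{\|\ell\|}=\frac{LR}{\sqrt{(\delta+\delta^2T)(\delta^{-1}+T)}}=\frac{LR}{1+\delta T}.\qquad∎$$

**Corollary 5.3.**

1. For $\rho\in(-1/L,0]$ and $0<\epsilon<LR/2$, the dimension-free deterministic oracle complexity of reaching residual $\epsilon$ is $\Theta\big(LR/(\delta\epsilon)\big)$, with universal constants.
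2. For $\rho\le-1/L$ and $\epsilon<LR$, no number of calls independent of the dimension guarantees residual $\epsilon$ for a deterministic algorithm.

**Proof.** The first statement combines Theorems 4.1 and 5.1. For the second, the instance above is $\rho$-comonotone for every choice of $\delta\in(0,1]$. Given $T$, choose $\delta$ so small that $LR/(1+\delta T)>\epsilon$. ∎

When $A=0$, the initial point already has residual at most $LR$. So the second statement rules out any guaranteed progress.

## 6 Conclusion and Discussion

Single-loop acceleration and point convergence are both possible on the whole range $\rho>-1/L$. The deterministic complexity on this range is $\Theta\big(LR/((1+\rho L)\epsilon)\big)$, and the range cannot be enlarged.

Two questions remain. First, none of our methods is at once single-loop, free of a preset budget, and optimal in $\delta$, although each pair of these properties is achieved. Second, our upper bounds cover min-max problems, but the lower bound concerns general inclusions and deterministic algorithms. Min-max structure is known to help in other settings [SA25]. We do not know whether it, or randomization, allows a better dependence on $\delta$.

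## A Missing Proofs in Section 2

### A.1 Proof of Lemma 2.2

For two points in $\operatorname{Gra}(\lambda E)$, comonotonicity gives
$$\langle\Delta u,\Delta z+\Delta u\rangle\ge(1+\rho/\lambda)\|\Delta u\|^2.$$
Since $1+\rho/\lambda\ge\theta>0$, this proves single-valuedness, cocoercivity and (1). By definition, $g_\lambda(y)=0$ exactly when $0\in E(y)$.

The map $z\mapsto J[y-f(z)]$ is a contraction, and its fixed point is $J_{\eta E}(y)$. So $g_\eta$ is defined everywhere. It is monotone and Lipschitz, so for every $a$ the strongly monotone equation $\bar y+g_\eta(\bar y)=a$ has a solution. The point $\bar z=J_{\eta E}(\bar y)$ satisfies $a=\bar z+2g_\eta(\bar y)\in\bar z+2\eta E(\bar z)$. Thus $J_{2\eta E}$ is also defined everywhere.

For (2), monotonicity of $A$ and the Lipschitz bound on $f$ give $\langle\Delta u,\Delta z\rangle\ge-\|\Delta z\|^2$. Inequality (1) gives $\langle\Delta u,\Delta z\rangle\ge-(1-\theta)\|\Delta u\|^2$. Adding the two and expanding $\|\Delta z+\Delta u\|^2$ proves (2). ∎

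### A.2 Proof of Lemma 2.3

Let $c^+=y-f(x)-z^+\in\eta A(z^+)$ and $\bar c=\bar u-f(\bar z)\in\eta A(\bar z)$. The vectors $z^+-\bar z$ and $c^+-\bar c$ have a nonnegative inner product. Their sum is $y-\bar y-f(x)+f(\bar z)$. Hence
$$\|z^+-\bar z\|^2+\|c^+-\bar c\|^2\le\big(\|y-\bar y\|+(1-\theta)\|x-\bar z\|\big)^2.$$
This proves the first bound. The second follows from
$$\|f(z^+)+c^+-\bar u\|\le\|z^+-\bar z\|+\|c^+-\bar c\|$$
and Cauchy–Schwarz. ∎

## B Missing Proofs in Section 3

Write $Q(p,q)=\langle p,q\rangle-\sigma\|q\|^2$, $X_k=(p_k,q_k)$ and $\phi_k=Q(X_k)/k$, with $\phi_0=0$.

### B.1 Proof of Lemma 3.2

For $k\ge1$, expanding the quadratic form gives
$$Q(X_{k+1}-X_k)-(\phi_{k+1}-\phi_k)=k(k+1)\,Q\Big(\frac{X_{k+1}}{k+1}-\frac{X_k}k\Big).$$
The argument of $Q$ on the right is $\big(y_{k+1}-y_k,\ g_\lambda(y_{k+1})-g_\lambda(y_k)\big)$. So the right side is nonnegative by cocoercivity. For $k=0$, the left side is zero. In both cases, (3) gives
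$$\phi_{k+1}-\phi_k\le-\alpha\langle q_k+\zeta_k,b_k\rangle-\sigma\|b_k\|^2.$$

Add the identity $\frac\alpha2(\|q_{k+1}\|^2-\|q_k\|^2)=\alpha\langle q_k,b_k\rangle+\frac\alpha2\|b_k\|^2$, and use (4):
$$\begin{aligned}
V_{k+1}-V_k&\le-\sigma\|b_k\|^2-\alpha\langle\zeta_k,b_k\rangle+\frac\alpha2\|b_k\|^2+\frac{\alpha\kappa}2\|\zeta_k-b_k\|^2-\frac\alpha{2\kappa}\|\zeta_k\|^2\\
&=-\sigma\|b_k\|^2+\frac{\alpha(1+\kappa)}2\Big(\|\zeta_k-b_k\|^2-\frac{\|\zeta_k\|^2}\kappa\Big).
\end{aligned}$$
By Young's inequality, the last bracket is at most $\|b_k\|^2/(1-\kappa)$. Since $\alpha\le\sigma(1-\kappa)$,
$$\sigma-\frac{\alpha(1+\kappa)}{2(1-\kappa)}\ge\frac{\sigma(1-\kappa)}2\ge\frac\alpha2.\qquad∎$$

### B.2 Proof of Lemma 3.3

Cocoercivity between $y_k$ and $z^*$ gives $\langle g_\lambda(y_k),y_k-z^*\rangle\ge\sigma\|g_\lambda(y_k)\|^2$. Hence $\phi_k\ge-\langle q_k,z_0-z^*\rangle$, which also holds for $k=0$. Substitute this into $V_k$ and complete the square in $q_k$. ∎

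## C Missing Proofs in Section 4

### C.1 Proof of Lemma 4.2

Let $h_t=U_t+\xi_t$, so that $Y_t=Y_{t-1}-\gamma h_t$ and $s_t=e_t+\gamma h_t$. Recall that $\theta=8\gamma$ and $\gamma\le1/16$. By (OS),
$$(z_t-\bar z)+U_t=Y_{t-1}+e_t=Y_t+s_t.\tag{8}$$

**Proof of (5).** By (2) and (8),
$$2\gamma\|U_t\|^2\le\tfrac14\|Y_t+s_t\|^2\le\tfrac12\big(\|Y_t\|^2+\|s_t\|^2\big).$$
This proves the lower bound. For the upper bound,
$$\|Y_t\|^2+\|s_t\|^2\le2\|Y_{t-1}\|^2+2\|e_t\|^2+8\gamma^2\big(\|U_t\|^2+\|\xi_t\|^2\big),$$
and $8\gamma^2\le\min\{2\gamma,\frac1{32}\}$.

**Proof of (6).** Let $c_t=u_t-f(z_t)\in\eta A(z_t)$ and $d=c_t-c_{t-1}$. Since $z_t+c_t=y_{t-1}-f(z_{t-1})$, we have $(z_t-z_{t-1})+d=-s_{t-1}$. Monotonicity of $A$, the Lipschitz bound on $f$, and $(1-\theta)^{-2}\ge1+16\gamma$ give
$$\|s_{t-1}\|^2\ge\|z_t-z_{t-1}\|^2+\|d\|^2\ge(1+16\gamma)\|e_t\|^2+\|d\|^2.$$
By (1) and (8), $\langle U_t,Y_{t-1}+e_t\rangle\ge8\gamma\|U_t\|^2$. Also $U_{t-1}=U_t-e_t-d$.

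Abbreviate $Y=Y_{t-1}$, and drop the index $t$ from $U,e,\xi,h$. These three facts give
$$\begin{aligned}
\|s_t\|^2-\|s_{t-1}\|^2&\le-16\gamma\|e\|^2-\|d\|^2+2\gamma\langle U,e\rangle+2\gamma\langle\xi,e\rangle+\gamma^2\|h\|^2,\\
\|Y_t\|^2-\|Y\|^2&\le-16\gamma^2\|U\|^2+2\gamma\langle U,e\rangle-2\gamma\langle\xi,Y\rangle+\gamma^2\|h\|^2,\\
2\gamma\big(\|U_{t-1}\|^2-\|U\|^2\big)&=-4\gamma\langle U,e\rangle-4\gamma\langle U,d\rangle+2\gamma\|e+d\|^2.
\end{aligned}$$
When we add them, $\langle U,e\rangle$ cancels. The other terms satisfy
$$\begin{aligned}
2\gamma^2\|h\|^2&\le4\gamma^2\|U\|^2+\tfrac\gamma4\|\xi\|^2,&\qquad2\gamma\langle\xi,e\rangle&\le8\gamma\|e\|^2+\tfrac\gamma8\|\xi\|^2,\\
-4\gamma\langle U,d\rangle&\le8\gamma^2\|U\|^2+\tfrac12\|d\|^2,&2\gamma\|e+d\|^2&\le4\gamma\|e\|^2+\tfrac14\|d\|^2.
\end{aligned}$$
Therefore
$$W_t-W_{t-1}\le-4\gamma^2\|U\|^2-4\gamma\|e\|^2-2\gamma\langle\xi,Y\rangle+\tfrac38\gamma\|\xi\|^2.$$
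Adding $\nu\gamma$ times the upper bound in (5) proves (6). ∎

### C.2 Proof of Lemma 4.3

Write $Y=Y_{t-1}$, and apply (6) with $\nu=\frac25\mu_t$. By (7) and $\mu_t\le1$, we have $\frac12\|\xi_t\|^2\le\mu_t\|Y\|^2+\|\omega_t\|^2$. So the bracket in (6) is at most
$$-\tfrac15\mu_t\|Y\|^2-2\langle\omega_t,Y\rangle+\|\omega_t\|^2.$$
Since $\omega_{t-1}=\omega_t+\tau_tY$,
$$-2\tau_t\langle\omega_t,Y\rangle=\|\omega_t\|^2-\|\omega_{t-1}\|^2+\tau_t^2\|Y\|^2.$$

Let $x=\gamma\mu_t/8\le1/128$, and note that $\tau_t\le x\le\mu_t/5$. Multiplying (6) by $\tau_t/\gamma$ now gives
$$\frac{\tau_t}\gamma\Big(1+\frac{16}5x\Big)W_t-(1+\tau_t)\|\omega_t\|^2\le\frac{\tau_t}\gamma W_{t-1}-\|\omega_{t-1}\|^2=\Psi_{t-1}.$$
Finally, $\tau_{t+1}/\tau_t=\mu_{t+1}/\mu_{t-1}=(1+x)/(1-x)$, so
$$(1+\tau_t)\frac{\tau_{t+1}}{\tau_t}\le\frac{(1+x)^2}{1-x}\le1+\frac{16}5x.$$
Since $W_t\ge0$, the lemma follows. ∎

## D Missing Proofs in Section 5

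### D.1 Proof of Lemma 5.2

Let $D=Cv\in\mathbb R^N$. For $j<N$ we have $(Bv)_j=\frac\delta2(v_j+v_{j+1})-D_{j+1}$, and hence
$$(Bv)_j^2\ge D_{j+1}^2-\delta(v_{j+1}^2-v_j^2).$$
Summing over $j<N$ and adding $(Bv)_N^2=\delta v_N^2$ gives
$$\|Bv\|^2\ge\sum_{j=2}^ND_j^2+\delta v_1^2=\|D\|^2.$$

For the second inequality, define the additional scalar $D_{N+1}=(\delta-\sqrt\delta)v_N/\beta$. Then $(Bv)_j=\delta v_j-\beta D_{j+1}$ for every $j\le N$. For $j\ge2$ we have $v_jD_j=\frac12(v_j^2-v_{j-1}^2+D_j^2)$, so
$$\sum_{j=1}^Nv_jD_j=\sqrt\delta\,v_1^2+\tfrac12(v_N^2-v_1^2)+\tfrac12\big(\|D\|^2-\delta v_1^2\big).$$
Using $D_jD_{j+1}\le\frac12(D_j^2+D_{j+1}^2)$ gives
$$\sum_{j=1}^ND_jD_{j+1}\le\|D\|^2-\tfrac\delta2v_1^2+\tfrac12D_{N+1}^2.$$
Take $\delta$ times the first relation minus $\beta$ times the second. Since $\delta/2-\beta=-(1-\delta)$,
$$\langle Cv,Bv\rangle\ge-(1-\delta)\|D\|^2+\Big(\delta^{3/2}-\tfrac34\delta^2\Big)v_1^2+\frac\delta2\Big(1-\frac{(1-\sqrt\delta)^2}\beta\Big)v_N^2.$$
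The last two coefficients are nonnegative, because $0<\delta\le1$ and $(1-\sqrt\delta)^2\le1-\sqrt\delta\le\beta$. ∎
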